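\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ta}{\tilde a}
\newcommand{\one}{{\bf 1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[The rate of time-averaging for CGL equations]
{The rate of time-averaging for weakly nonlinear CGL equations
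with typical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the complex Ginzburg--Landau (CGL) equation
\[
u_t+i(-\Delta+V(x))u=\epsilon\mu\Delta u+\epsilon\cP(\nabla u,u)
\]
on a $d$-dimensional torus. Huang, Kuksin and Maiocchi proved that on times of
order $\epsilon^{-1}$ the actions of its solutions approach those of an effective
equation. Their theorem assumes an a priori bound, loses regularity and gives no
rate. We remove the assumption and the loss. Our main result is that in any
dimension, for almost every potential and every polynomial $\cP$, the error is
bounded by a power of $\epsilon$. It has the optimal order $\epsilon$ if the
eigenfunction expansion of the initial datum decays as a sufficiently high power.
The proof rests on a Diophantine estimate for the spectrum of $-\Delta+V(x)$ with a
random multiplicative potential. We also show that there is no rate valid for all
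potentials, and that the order $\epsilon$ fails for generic $C^\infty$
nonlinearities.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\it Equations.\/}
On the torus $\T^d_L=\prod_{j=1}^d\R/(L_j\Z)$ we study the equation
\be\label{eq}
u_t+i(-\Delta+V(x))u=\epsilon\mu\Delta u+\epsilon\cP(\nabla u,u),
\qquad 0<\epsilon\le1 .
\ee
Here $\mu\ge0$, the potential $V\in C^n(\T^d_L)$ is real, $n\in\N$, and
$\cP:\C^{d+1}\to\C$ is $C^\infty$ in the real sense. For $\mu=0$ the function $\cP$
must not depend on $\nabla u$. We put
\[
\nu=1\ \text{ if }\mu>0,\qquad \nu=0\ \text{ if }\mu=0,
\]
and fix $s\le n$ such that $s>d/2+1$ if $\cP$ depends on $\nabla u$, and $s>d/2$
otherwise.

Let $\Lambda=(\lambda_1\le\lambda_2\le\dots)$ be the eigenvalues of $A=-\Delta+V$ and
$\zeta_1,\zeta_2,\dots$ its real orthonormal eigenfunctions. We identify
$u=\sum v_k\zeta_k$ with the sequence $v=(v_k)$. For $\sigma\in\R$ the space
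$h^\sigma$ is defined by the norm
\[
|v|_\sigma^2=\sum_k\omega_k^\sigma|v_k|^2,\qquad
\omega_k=1+\lambda_k-\lambda_1\asymp k^{2/d}.
\]
For $0\le\sigma\le n$ this is the Sobolev space $H^\sigma$. For large $\sigma$ it is
the domain of a power of $A$, and it depends on $V$. The actions are
$I_k(v)=\frac12|v_k|^2$. They are measured in the norm
$|I|^\sim_s=2\sum\omega_k^s|I_k|$, for which
\be\label{act}
|I(v)-I(v')|_s^\sim\le|v-v'|_s\,(|v|_s+|v'|_s).
\ee
The map $P(u)=\mu Vu+\cP(\nabla u,u)$ is $C^\infty$ from $h^s$ to $h^{s-\nu}$, and it
is bounded and Lipschitz on balls; see \cite[Section 5.5.3]{RS}.
\medskip

\noindent{\it Effective equations.\/}
For $\theta\in\T^\infty=(\R/2\pi\Z)^\N$ let $(\Phi_\theta v)_k=e^{i\theta_k}v_k$. In the
slow time $\tau=\epsilon t$, the curve $a^\epsilon=\Phi_{t\Lambda}v$ has the same
actions as the solution $v$ of \eqref{eq}, and satisfies
\be\label{eqa}
\dot a=-\mu Aa+Y(a,\tau/\epsilon),\qquad
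Y(a,t)=\Phi_{t\Lambda}P(\Phi_{-t\Lambda}a).
\ee
The effective equation of \cite{HKM} is
\be\label{eff}
\dot{\ta}=-\mu A\ta+R(\ta),\qquad
R(a)=\lim_{t\to\infty}\frac1t\int_0^tY(a,t')\,dt'.
\ee
We consider mild solutions of \eqref{eqa} and \eqref{eff} with the same initial
datum $v_0$. Let $\cB(M,T)$ be the set of $v_0\in h^s$ for which $\ta$ exists on
$[0,T]$ and satisfies $|\ta(\tau)|_s\le M$ there. Every ball of $h^s$ lies in such a
set. For $v_0\in\cB(M,T)$ we denote
\[
\cD_\epsilon(v_0)=\sup_{0\le\tau\le T}|a^\epsilon(\tau)-\ta(\tau)|_s,
\]
with $\cD_\epsilon=\infty$ if $a^\epsilon$ does not exist on $[0,T]$. By \eqref{act},
a bound for $\cD_\epsilon$ is also a bound for the actions.
\medskip

\noindent{\it Results.\/}
Theorem 1.1 of \cite{HKM} assumes that the solutions of \eqref{eqa} with data in a
ball of $h^s$ exist on $[0,T]$ and are bounded there uniformly in $\epsilon$. It
concludes that $|I(a^\epsilon)-I(\ta)|^\sim_{s_1}\to0$ for $s_1<s$, uniformly on
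$[0,T]$ and on the ball. Our first result needs no such assumption, reaches
$s_1=s$, and covers the whole lifespan of the effective solution.

\begin{theorem}\label{t1}
For every $V$, $M$ and $T$ we have $\cD_\epsilon(v_0)\to0$ as $\epsilon\to0$. The
convergence is uniform on $\cB(M,T)$ if $\mu>0$, and on its precompact subsets if
$\mu=0$.
\end{theorem}

This contains the theorem of \cite{HKM}. Indeed, by the convergence, an a priori
bound for $a^\epsilon$ passes to $\ta$ for as long as $\ta$ exists, so the ball of data
lies in some $\cB(M,T)$. If $\mu=0$, we then apply Theorem~\ref{t1} in $h^{s_1}$,
$d/2<s_1<s$, where the ball is precompact.

The main subject of the paper is the rate of convergence. For an integer vector
$k=(k_1,k_2,\dots)\ne0$ with finite support, let
\[
\|k\|=\max\Big\{\sum|k_j|,\ \max\supp k\Big\},\qquad\text{and let }\|0\|=1 .
\]
We call $V$ \emph{non-resonant} if $k\cdot\Lambda\neq0$ for all such $k$. We call it
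\emph{Diophantine} if for each $r\in\N$ there are $c_r,\rho_r>0$ such that
\be\label{dio}
|k\cdot\Lambda|\ge c_r\|k\|^{-\rho_r}\qquad\text{whenever}\quad 1\le\#\supp k\le r .
\ee
Let $e_1,e_2,\dots$ be the real trigonometric orthonormal basis of $L^2(\T^d_L)$,
ordered by the size of the frequency.
\medskip

\noindent{\bf Assumption R}: {\it $V=V_0+\sum_mw_me_m$, where $V_0\in C^n$ is any real
function and the $w_m$ are independent real random variables. They satisfy
$|w_m|\le b_m$ with $\sum b_mm^{n/d}<\infty$, and have densities bounded by
$Cm^\beta$ for some $C,\beta>0$.}

\begin{theorem}\label{t2}
Let $d\ge1$, $n\ge1$ and let Assumption~R hold. Then $V$ is almost surely
Diophantine, with exponents $\rho_r$ depending only on $d$, $\beta$ and $r$.
\end{theorem}

The potential need not be small. Gaussian coefficients $w_m=m^{-\beta}g_m$, with
independent standard $g_m$ and $\beta>1+n/d$, are covered as well: condition on the
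events $\{|g_m|\le K\log(m+1)\ \forall m\}$, $K\in\N$. A restriction on the decay of
$w_m$ is necessary, since for $d=1$ and $V\in C^\infty$ the gaps
$\lambda_{2j+1}-\lambda_{2j}$ decay faster than any power of $j$.

\begin{theorem}\label{t3}
Let $V$ be Diophantine and $v_0\in\cB(M,T)$. In each of the two cases below,
\be\label{rate}
\cD_\epsilon(v_0)\le Ce^{CT}\epsilon^\alpha
\ee
whenever the right-hand side is at most $1$. The constant $C$ does not depend on
$\epsilon$, $T$ and $v_0$.

(i) $\cP$ is a polynomial of degree at most $q\in\N$ in $u,\nabla u$ and their
conjugates, $|v_0|_\sigma\le M$ for some $\sigma\ge s$, and
\[
\alpha=\min\Big\{1,\ \frac{\sigma-s+\nu}{\kappa}\Big\},
\]
where $\kappa>0$ depends only on $d$, $q$ and $\rho_{q+1}$.

(ii) $\cP$ is any smooth function, $v_0$ is a combination of
$\zeta_1,\dots,\zeta_m$ for a fixed $m$, and $\alpha=1$.
\end{theorem}

So for almost every potential and polynomial $\cP$ the error is $O(\epsilon)$ on
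bounded sets of $h^{s+\kappa}$. If $\mu>0$, it is $O(\epsilon^{1/\kappa})$ in the norm
of $H^s$ for data which are merely bounded in $H^s$. If $\ta$ is bounded for all
$\tau\ge0$ and $\alpha>0$, then \eqref{rate} justifies averaging for
$t\le c\,\epsilon^{-1}\log\epsilon^{-1}$.

One would like to have the error $O(\epsilon)$ for all smooth nonlinearities and all
sufficiently regular data, or at least some rate for all potentials. Both statements
are false, already for the total action $\cM=\sum I_k$. For a set $\cK$ of initial
data let
\[
\fm_\epsilon(\cK)=\sup_{v_0\in\cK}\ \sup_{0\le\tau\le T}
|\cM(a^\epsilon(\tau))-\cM(\ta(\tau))| .
\]

\begin{theorem}\label{t4}
Let $\mu\ge0$, $\cP=f(\Re u)$ with $f\in C^\infty(\R,\R)$, and let $T>0$ be any
sufficiently small number (depending on the equation and on $\cK$).

(a) Let $f(y)=y$, $\lambda_j\ne0$ and $\cK=\{e^{i\theta}\zeta_j:\theta\in\R\}$. Then
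$\liminf_{\epsilon\to0}\fm_\epsilon(\cK)/\epsilon>0$.

(b) Let $f(y)=(\cos y-1)/y$. For each $V$ there is a compact set
$\cK\subset\C\zeta_1+\C\zeta_2$ with the following property. For any positive function
$\delta(\epsilon)\to0$ and all $c$ in a dense $G_\delta$ subset of $\R$, the equation
with the potential $V+c$ has $\fm_\epsilon(\cK)\ne O(\delta(\epsilon))$.

(c) Let $V$ be non-resonant. For all $f$ in a residual subset of $C^\infty(\R,\R)$ we
have $\fm_\epsilon(\cK)\ne O(\epsilon^\alpha)$ whenever $\alpha>2/3$ and $\cK$ is the
unit ball of a space $h^\sigma$, $\sigma\ge n+2$.
\end{theorem}

Thus the order $\epsilon$ in Theorem~\ref{t3} is optimal, and a condition on $V$ is
needed. Moreover, for the order $\epsilon$ one cannot combine the nonlinearities of
case (ii) with the data of case (i).

The theorem of \cite{HKM} was preceded by results for non-resonant
\cite{Kuk,Hu1} and completely resonant \cite{Hu2} spectra. The method was later
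presented for finite-dimensional systems in \cite{JKW}, and for randomly forced
equations with a mixing effective equation the convergence was shown to be uniform in
time \cite{HK}. These averaging theorems give no rate. Our proof of
Theorem~\ref{t1} uses known ideas, namely the averaging of mild solutions
\cite[Section 3.4]{Hen} and almost periodicity in a fixed Sobolev space \cite{BCM}.
The integration by parts in Section~\ref{s5} goes back to \cite{BM}.

The main new ingredient is Theorem~\ref{t2}. The closest earlier work is that of
Kappeler and Kuksin \cite{KK}. They proved non-resonance for typical potentials, and an
averaging theorem for Hamiltonian perturbations with finite-mode data, to which
Theorem~\ref{t3}(ii) is close in spirit. Case (i) requires polynomial bounds when all
the indices in $\supp k$ are large. For multiplicative potentials such bounds are
known in dimension one \cite{BG,BeG}; for $d\ge2$ these papers replace the potential
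by a convolution. We are not aware of an earlier estimate \eqref{dio} for $d\ge2$.

The difficulty is that the gradient $\sum k_j\zeta_j^2$ of $k\cdot\Lambda$ with respect
to $V$ may be very small. We use the Hessian instead. Evaluated on rapidly
oscillating perturbations, it determines $\sum k_j\int\zeta_j\,Z\zeta_j\,dx$ for every
differential operator $Z$. Taking for $Z$ a polynomial in $A$, we single out one of
the $k_j$, as in the Vandermonde arguments of \cite{BG}. This step needs polynomial
gaps between eigenvalues, which we derive from the concavity of
$\lambda_1+\dots+\lambda_j$ in $V$. (For level spacing in continuum alloy-type models
see \cite{DE}.) The passage from derivatives to measure estimates follows the idea of
Pyartli \cite{Py}.
\medskip

\noindent{\it Limitations.\/}
The exponents $\rho_r$ and $\kappa$ given by the proof are large, and we do not claim
that they are optimal. For non-polynomial $\cP$ and data with infinitely many modes
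we do not know whether some positive power of $\epsilon$ is attained almost surely.
Theorem~\ref{t4}(c) only shows that it cannot in general exceed $2/3$. The randomly
forced equations of \cite{HKM} are not considered here.

\section{Averaging for arbitrary potentials}\label{s2}

Let $\mathbb G$ be the closure of $\{t\Lambda:t\in\R\}$ in $\T^\infty$. It is a compact
abelian group. The map $(\theta,a)\mapsto\Phi_\theta P(\Phi_{-\theta}a)$ is continuous
from $\T^\infty\times h^s$ to $h^{s-\nu}$. So for a compact set $\cK\subset h^s$ it is a
continuous function on $\mathbb G$ with values in $C(\cK,h^{s-\nu})$, and can be
uniformly approximated by trigonometric polynomials. Hence
\be\label{haar}
R(a)=\int_{\mathbb G}\Phi_\theta P(\Phi_{-\theta}a)\,d\theta ,
\ee
where $d\theta$ is the Haar measure, and
\be\label{weyl}
\sup_{a\in\cK,\ t_0\in\R}\Big|\frac1t\int_{t_0}^{t_0+t}Y(a,t')\,dt'-R(a)\Big|_{s-\nu}
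\to0\qquad\text{as }t\to\infty .
\ee
The maps $Y(\cdot,t)$ and $R$ obey the same bounds and Lipschitz estimates on balls as
$P$. We also have
\be\label{heat}
|e^{-\mu\tau A}v|_{\sigma+\rho}\le C_\rho\,e^{C\tau}\tau^{-\rho/2}|v|_\sigma ,
\ee
for all $\rho\ge0$ if $\mu>0$, and for $\rho=0$ if $\mu=0$. Therefore \eqref{eqa} and
\eqref{eff} are locally well posed in $h^s$, on a time interval which depends only on
$|v_0|_s$.

For a curve $b(\tau)$ in $h^s$ we set
\[
E[b](\tau)=\int_0^\tau e^{-\mu(\tau-\tau')A}
\big(Y(b(\tau'),\tau'/\epsilon)-R(b(\tau'))\big)\,d\tau' .
\]

\begin{lemma}\label{stab}
There is $C=C(M)$, independent of $T$, such that for $v_0\in\cB(M,T)$
\[
\cD_\epsilon(v_0)\le Ce^{CT}\sup_{[0,T]}|E[\ta]|_s
\]
if the right-hand side is at most $1$. The map $v_0\mapsto\ta$ is Lipschitz from
$\cB(M,T)$ to $C([0,T],h^s)$.
\end{lemma}

\begin{proof}
Let $y=|a^\epsilon-\ta|_s$. While $|a^\epsilon|_s\le M+2$, the Duhamel formula gives
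\[
y(\tau)\le|E[\ta](\tau)|_s
+C\int_0^\tau e^{C(\tau-\tau')}(\tau-\tau')^{-\nu/2}y(\tau')\,d\tau' .
\]
Choose $B$ so that $C\int_0^\infty e^{(C-B)t}t^{-\nu/2}dt\le1/2$. Then
$\sup e^{-B\tau}y(\tau)\le2\sup|E[\ta]|_s$. If this forces $y\le1$, then
$|a^\epsilon|_s$ never reaches $M+2$, and $a^\epsilon$ exists up to time $T$. The same
weighted estimate, applied to two solutions of \eqref{eff}, proves the second
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $v_0$ range over $\cB(M,T)$ if $\mu>0$, and over a precompact subset of it if
$\mu=0$. For each $\eta\in(0,T)$ the curves $\ta$ form a precompact set in
$C([\eta,T],h^s)$. For $\mu=0$ this follows from Lemma~\ref{stab}. For $\mu>0$, by
\eqref{heat} with $\rho=1/2$ and $\rho=3/2$, the curves are bounded in $h^{s+1/2}$ on
$[\eta,T]$. Their derivatives are bounded in $h^{s-2}$, so interpolation and the
Arzel\`a--Ascoli theorem apply.

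Consider
\[
J(\tau)=\int_0^\tau\big(Y(\ta(\tau'),\tau'/\epsilon)-R(\ta(\tau'))\big)\,d\tau' .
\]
The integrand is bounded in $h^{s-\nu}$, so $[0,\eta]$ contributes $O(\eta)$. We cut
$[\eta,\tau]$ into intervals of length $\sqrt\epsilon$ and a shorter remainder, and on
each of them replace $\ta$ by its value at the left end. By equicontinuity this changes
$J$ by $o(1)$. By \eqref{weyl} with $t=\epsilon^{-1/2}$, each full interval then
contributes $o(\sqrt\epsilon)$. As $\eta$ is arbitrary,
$\sup_{[0,T]}|J|_{s-\nu}\to0$, uniformly in $v_0$.

If $\mu=0$, then $E[\ta]=J$. If $\mu>0$, the part of $E[\ta](\tau)$ coming from
$\tau'\ge\tau-\eta$ is $O(\eta^{1/2})$ in $h^s$. The other part is present only for
$\tau>\eta$, and equals
\[
e^{-\mu\eta A}J(\tau-\eta)-\int_0^{\tau-\eta}\mu Ae^{-\mu(\tau-\tau')A}J(\tau')\,d\tau' .
\]
Its norm in $h^s$ is at most $C(\eta,T)\sup|J|_{s-1}$. In both cases
$\sup|E[\ta]|_s\to0$ uniformly, and Lemma~\ref{stab} concludes the proof.
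\end{proof}

\section{Spacing of the eigenvalues}\label{s3}

In this section and the next one Assumption~R holds. In particular
$\|V\|_{C^1}\le K_0$ for a non-random $K_0$, and $b_m\le C$. We use the standard formulas
of perturbation theory \cite{Kato}.

\begin{proposition}\label{gap}
There is $\beta_1=\beta_1(d,\beta)>0$ such that for all $j\ge1$ and $\delta>0$
\[
\PP\{\lambda_{j+1}-\lambda_j<\delta\}\le Cj^{\beta_1}\delta .
\]
\end{proposition}

\begin{proof}
Let us fix all the coefficients except $w_m$, and denote by a prime the derivative in
$w_m$. The sum $S_j=\lambda_1+\dots+\lambda_j$ is the minimum of the traces of $A$ over
$j$-dimensional subspaces. So it is a concave function of $w_m$, and its Lipschitz
constant is at most $Cj$. Thus $-S_j''$ is a non-negative measure of mass at most $Cj$.

First we show that the spectrum is almost surely simple. A concave function is
differentiable outside a countable set. So almost surely every
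$\lambda_j=S_j-S_{j-1}$, where $S_0=0$, is differentiable in every $w_m$. Consider an
eigenspace of $A$ and the compression to it of the multiplication by $e_m$. The right
derivatives of the corresponding $\lambda_j$ are the eigenvalues of this compression in
increasing order, and the left derivatives are the same numbers in decreasing order.
Hence the compression is scalar, for each $m$. If the eigenspace contained two real
orthonormal functions $\zeta,\hat\zeta$, we would get $\zeta\hat\zeta=0$ and
$\zeta^2=\hat\zeta^2$, which is impossible.

Now let $\gamma=\lambda_{j+1}-\lambda_j$, and let $\mathcal U$ be the open set of those
$w_m\in(-b_m,b_m)$ for which $\lambda_1<\dots<\lambda_{j+2}$. On $\mathcal U$ we have
\[
-S_j''=2\sum_{i\le j<l}\frac{\big(\int e_m\zeta_i\zeta_l\,dx\big)^2}{\lambda_l-\lambda_i}
\ge\frac2\gamma\Big(\int e_m\zeta_j\zeta_{j+1}\,dx\Big)^2 .
\]
Therefore
\be\label{g1}
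\int_{\mathcal U\cap\{\gamma<\delta\}}\Big(\int e_m\zeta_j\zeta_{j+1}\,dx\Big)^2dw_m
\le Cj\delta .
\ee
Next, $\gamma=S_{j+1}-2S_j+S_{j-1}\ge0$, so $\gamma''$ is a measure of total variation at
most $Cj$, while $|\gamma'|\le C$. Integrating $(\min\{\gamma,\delta\})'\,\gamma'$ by parts
over $[-b_m,b_m]$ we get
\be\label{g2}
\int_{\{\gamma<\delta\}}(\gamma')^2\,dw_m\le Cj\delta,\qquad\text{where}\quad
\gamma'=\int e_m(\zeta_{j+1}^2-\zeta_j^2)\,dx\ \text{ on }\mathcal U .
\ee
Put $\psi=(\zeta_{j+1}+i\zeta_j)^2$. By \eqref{g1}, \eqref{g2} and the bound for the
density of $w_m$,
\be\label{g3}
\E\Big(1_{\{\gamma<\delta\}}\Big|\int e_m\psi\,dx\Big|^2\Big)\le Cjm^\beta\delta .
\ee

Since $\|\psi\|_{L^1}=2$, we have $\|\psi\|_{L^2}\ge c$. The inequality
$|\zeta_j|\le e^{t(\lambda_j+K_0)}e^{t\Delta}|\zeta_j|$ with $t=1/\omega_j$ gives
$\|\zeta_j\|_\infty\le C\omega_j^{d/4}$. As $\|\zeta_j\|_{H^1}\le C\omega_j^{1/2}$, it
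follows that $\|\psi\|_{H^1}\le Cj^{1/2+1/d}$. Hence
$\sum_{m\le m_0}|\int e_m\psi\,dx|^2\ge c^2/2$ for $m_0=C'j^{1+d/2}$ with $C'$ large. It
remains to sum \eqref{g3} over $m\le m_0$.
\end{proof}

\section{Small divisors: proof of Theorem~\ref{t2}}\label{s4}

Fix $r$. Let $Q$ be a large number and $k$ an integer vector with
$1\le\#\supp k\le r$ and $\|k\|\le Q$. We study the function
\[
F(V)=k\cdot\Lambda(V).
\]
In this section $O(1)$ in an exponent stands for a positive constant depending only on
$d$, $\beta$ and $r$. All the assertions are made for $Q\ge Q_0$, where $Q_0$ may also
depend on the torus and on the constants in Assumption~R. So multiplicative constants
can be absorbed in powers of $Q$.

We say that $V$ is \emph{$Q$-separated} if $|\lambda_j-\lambda_i|\ge1/Q$ for all
$j\in\supp k$ and $i\neq j$. In this case, for complex $W$ with $\|W\|_\infty<1/(2Q)$
and $j\in\supp k$, the circle $|z-\lambda_j(V)|=1/(2Q)$ lies in the resolvent set of
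$A+W$ and encloses exactly one eigenvalue. So $W\mapsto F(V+W)$ extends holomorphically
to this ball, and $|F(V+W)-F(V)|\le1$ there. By the Cauchy estimates, for $p\ge1$
\be\label{cauchy}
|d^pF(V+W)[W_1,\dots,W_p]|\le C_pQ^p\prod_i\|W_i\|_\infty\qquad
\text{if }\ \|W\|_\infty\le\frac1{4Q}.
\ee
Let $\Gamma=\prod(2\pi/L_j)\Z$ be the dual lattice, $\chi_\eta=e^{i\eta\cdot x}$ for
$\eta\in\Gamma$, and $D=-i\nabla$.

\begin{lemma}\label{hess}
Let $U$ be a real trigonometric polynomial with frequencies $|\eta|\le X:=Q^3$. Assume
that $\|U\|_\infty\le K_0+1$ and that $U$ is $2Q$-separated. Then there are
$\eta,\eta'\in\Gamma$ such that
\[
|\eta|,|\eta'|\le Q^{O(1)},\qquad |d^2F(U)[\chi_\eta,\chi_{\eta'}]|\ge Q^{-O(1)} .
\]
\end{lemma}

\begin{proof}
Here $A$, $\lambda_j$, $\zeta_j$ refer to the potential $U$, and $j\in\supp k$. From the
equation $-\Delta\zeta_j=(\lambda_j-U)\zeta_j$, each Sobolev norm of $\zeta_j$ of order
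$O(1)$ is bounded by $Q^{O(1)}$. Let $\pi_j$ be the projection on $\zeta_j$ and
$G_j=(A-\lambda_j)^{-1}(1-\pi_j)$, so that $\|G_j\|_{L^2\to L^2}\le2Q$. Then
\be\label{second}
d^2F(U)[W,W']=-2\sum_jk_j\int W'\zeta_j\,G_j(W\zeta_j)\,dx .
\ee
For a differential operator $Z$ put
\[
\ell(Z)=\sum_jk_j\int\zeta_j\,Z\zeta_j\,dx .
\]
For $0\le m\le2r-2$ let $X_m=2r(2r-m)X$ and
\[
\ell_m=\max\{|\ell(\chi_\eta D^\alpha)|:\ |\alpha|\le m,\ |\eta|\le X_m\},
\qquad \ell_{-1}=0 .
\]

{\it Step 1: a lower bound for $\ell_{2r-2}$.}
Take $j_0\in\supp k$ and let $Z$ be the product of the operators $A-\lambda_j$ over
$j\in\supp k\setminus\{j_0\}$. Then
\[
|\ell(Z)|=|k_{j_0}|\prod_{j}|\lambda_{j_0}-\lambda_j|\ge(2Q)^{1-r}.
\]
The operator $Z$ is a combination of the $\chi_\eta D^\alpha$ with $|\alpha|\le2r-2$ and
$|\eta|\le rX$, and the moduli of the coefficients sum to at most $Q^{O(1)}$. Hence
\be\label{low}
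\ell_{2r-2}\ge Q^{-O(1)} .
\ee

{\it Step 2: the Hessian at high frequencies.}
A non-zero polynomial cannot vanish on $\Gamma$. So we can fix a finite set
$\Xi\subset\Gamma\setminus\{0\}$ such that for each $m\le2r-2$ the operators
$(\xi_0\cdot D)^m$, $\xi_0\in\Xi$, span all $D^\alpha$ with $|\alpha|=m$. Let $\xi=t\xi_0$
with $\xi_0\in\Xi$ and $t\in\N$. Define
\[
Z_0=1,\qquad Z_{p+1}=2(\xi\cdot D)Z_p+[A,Z_p].
\]
These operators do not depend on $j$. By induction, for $p\le2r+1$,
\be\label{Zp}
Z_p=(2\xi\cdot D)^p+\sum_{|\alpha|<p,\ |\eta|\le pX}z_{p,\alpha,\eta}\,\chi_\eta D^\alpha,
\qquad \sum|z_{p,\alpha,\eta}|\le Q^{O(1)}t^p .
\ee
Indeed, $\Delta$ commutes with the leading term, and its commutator with any other term
raises the order by at most one.

Since $(A-\lambda_j)Z_p\zeta_j=[A,Z_p]\zeta_j$, we have
\[
(A-\lambda_j)(\chi_\xi Z_p\zeta_j)=\chi_\xi\big(|\xi|^2Z_p+Z_{p+1}\big)\zeta_j .
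\]
Fix $m\le2r-2$ and put $f_j=\sum_{p=0}^{m+2}(-1)^p|\xi|^{-2p-2}Z_p\zeta_j$. The sum
telescopes:
\[
(A-\lambda_j)(\chi_\xi f_j)=\chi_\xi\zeta_j+(-1)^m|\xi|^{-2m-6}\chi_\xi Z_{m+3}\zeta_j .
\]
We apply $G_j$ to this identity. By \eqref{Zp} the last term has $L^2$-norm at most
$Q^{O(1)}t^{-m-3}$, and so do the terms of $f_j$ with $p=m+1$ and $p=m+2$. The same bound
holds for $\pi_j(\chi_\xi f_j)=\zeta_j\int\chi_\xi f_j\zeta_j\,dx$, by $m+3$ integrations
by parts. Now \eqref{second} gives, for all $\eta\in\Gamma$,
\be\label{exp}
\Big|\frac12d^2F(U)[\chi_\xi,\chi_{\eta-\xi}]
+\sum_{p=0}^m(-1)^p|\xi|^{-2p-2}\ell(\chi_\eta Z_p)\Big|\le Q^{O(1)}t^{-m-3}.
\ee

{\it Step 3: descent in $m$.}
Let $|\eta|\le X_m$. The sum in \eqref{exp} contains the term
\[
(-2t)^m|t\xi_0|^{-2m-2}\,\ell\big(\chi_\eta(\xi_0\cdot D)^m\big),
\]
whose coefficient is of order $t^{-m-2}$. By \eqref{Zp}, all the other terms together
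are at most $Q^{O(1)}\ell_{m-1}$, because $X_m+mX\le X_{m-1}$. Let $\mathcal H_t$ be the
maximum of $|d^2F(U)[\chi_{\eta},\chi_{\eta'}]|$ over
$|\eta|,|\eta'|\le X_0+t\max_\Xi|\xi_0|$. Multiplying \eqref{exp} by $t^{m+2}$ and using
the choice of $\Xi$, we obtain
\be\label{rec}
\ell_m\le Q^{O(1)}\Big(t^{m+2}(\mathcal H_t+\ell_{m-1})+t^{-1}\Big)\qquad
\forall\,t\in\N .
\ee
Suppose that $\ell_m\ge Q^{-O(1)}$. Choose $t\le Q^{O(1)}$ so large that the last term in
\eqref{rec} contributes at most $\ell_m/2$. Then either $\mathcal H_t\ge Q^{-O(1)}$, which
proves the lemma, or $\ell_{m-1}\ge Q^{-O(1)}$. We start from \eqref{low}. As
$\ell_{-1}=0$, the first alternative occurs within $2r-1$ steps.
\end{proof}

The proof above differentiates the potential many times, while $V$ is only $C^1$.
Analyticity allows us to return from $U$ to $V$, at the price of taking higher
derivatives of $F$. We write $\partial_m=\partial/\partial w_m$.

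\begin{lemma}\label{rough}
There is an integer $p_*=O(1)$ with the following property. If $\|V\|_{C^1}\le K_0$ and
$V$ is $Q$-separated, then for some $2\le p\le p_*$ and $m_1,\dots,m_p\le Q^{O(1)}$
\[
|\partial_{m_1}\dots\partial_{m_p}F(V)|\ge Q^{-O(1)} .
\]
\end{lemma}

\begin{proof}
For $X\ge1$ let $V^X$ be a real trigonometric polynomial with frequencies at most $X$
such that $\|V-V^X\|_\infty\le CK_0/X$ (Jackson's theorem). Put $U=V^{Q^3}$ and $W=U-V$.
Then $\|W\|_\infty\le Q^{-2}$, so $U$ is $2Q$-separated. By Lemma~\ref{hess}, for suitable
$\eta,\eta'$ and an integer $B=O(1)$ the function
\[
\phi(z)=d^2F(V+zW)[\chi_\eta,\chi_{\eta'}]
\]
satisfies $|\phi(1)|\ge Q^{-B}$. By \eqref{cauchy} it is holomorphic and bounded by $CQ^2$
in the disc $|z|\le Q/4$. Let $p_*=B+4$. The terms of order at least $p_*-1$ in the Taylor
series for $\phi(1)$ sum to at most $CQ^{3-p_*}\le\frac12Q^{-B}$. Hence for some
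$2\le p\le p_*$
\[
|d^pF(V)[\chi_\eta,\chi_{\eta'},W,\dots,W]|\ge Q^{-B-1}.
\]
Replace $W$ by $W'=U-V^{X'}$, where $X'=Q^{p_*+B+3}$. By \eqref{cauchy} the left-hand side
changes by at most $CQ^{-B-3}$. Each of the functions $\chi_\eta$, $\chi_{\eta'}$, $W'$ is
a combination of the $e_m$ with $m\le Q^{O(1)}$, with bounded coefficients. The assertion
follows by multilinearity.
\end{proof}

\begin{proposition}\label{ball}
For $0<\delta<1$,
\[
\PP\{V\text{ is $Q$-separated},\ |F(V)|<\delta\}\le Q^{O(1)}\delta^{3^{-p_*}} .
\]
\end{proposition}

\begin{proof}
Let $f=\partial_{m_1}\dots\partial_{m_i}F$ with $0\le i<p_*$, and let $m\le Q^{O(1)}$. We
claim that for $0<\delta',\delta''\le1$
\be\label{step}
\PP\{V\text{ is $Q$-separated},\ |f|<\delta',\ |\partial_mf|\ge\delta''\}
\le Q^{O(1)}\frac{\delta'}{(\delta'')^2}.
\ee
Fix all the coefficients except $w_m$, and cover $[-b_m,b_m]$ by at most
$Q^{O(1)}/\delta''$ intervals of length $\delta''Q^{-p_*-2}$. Suppose that one of them
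contains a point of the event in \eqref{step}. By \eqref{cauchy}, on this interval $f$ is
smooth and $|\partial_m^2f|\le CQ^{p_*+1}$, so $|\partial_mf|\ge\delta''/2$. Thus the part
of the interval where $|f|<\delta'$ has length at most $4\delta'/\delta''$. The density of
$w_m$ is at most $Q^{O(1)}$, and \eqref{step} follows.

Put $\delta_i=\delta^{3^{-i}}$, so that $\delta=\delta_0<\delta_1<\dots$ and
$\delta_i=\delta_{i+1}^3$. We may assume that $\delta_{p_*}$ is smaller than the lower
bound in Lemma~\ref{rough}, since otherwise the proposition is trivial. On the event to be
estimated we then have $|F|<\delta_0$ and
$|\partial_{m_1}\dots\partial_{m_p}F|\ge\delta_p$ for some $p$ and $m_1,\dots,m_p$ as in
that lemma. So there is $i<p$ such that
\[
|\partial_{m_1}\dots\partial_{m_i}F|<\delta_i,\qquad
|\partial_{m_1}\dots\partial_{m_{i+1}}F|\ge\delta_{i+1}.
\]
There are at most $Q^{O(1)}$ choices of the indices. By \eqref{step}, each choice has
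probability at most $Q^{O(1)}\delta_{i+1}\le Q^{O(1)}\delta_{p_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
For large $N\in\N$ take $Q=N^{\beta_1+3}$. By Proposition~\ref{gap}, outside an event of
probability $CN^{-2}$ we have $\lambda_{j+1}-\lambda_j\ge1/Q$ for all $j\le N$. Then $V$ is
$Q$-separated for every $k$ with $\|k\|\le N$. There are at most $(3N^2)^r$ such vectors
with $1\le\#\supp k\le r$. By Proposition~\ref{ball}, if $\rho_r=\rho_r(d,\beta)$ is large
enough, the probability that $|k\cdot\Lambda|<N^{-\rho_r}$ for one of them is at most
$CN^{-2}$. By the Borel--Cantelli lemma, almost surely this does not happen for
$N\ge N_0(V)$. Taking $N=\max\{N_0,\|k\|\}$ we get \eqref{dio} with $c_r=N_0^{-\rho_r}$.
\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{s5}

We estimate the error along the effective solution. The reason is that $\ta$ stays in
$h^\sigma$ for any $\sigma$ if it starts there, whatever the smoothness of $V$. Constants in
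this section do not depend on $T$.

\begin{lemma}\label{modes}
If $V$ is non-resonant and $v_0\in\cB(M,T)$, then for all $j$ and $\tau\le T$
\[
|\ta_j(\tau)|\le e^{C\tau-\mu\omega_j\tau/2}|\ta_j(0)|,\qquad
|\dot{\ta}_j(\tau)|\le C\omega_j|\ta_j(\tau)| .
\]
\end{lemma}

\begin{proof}
By Kronecker's theorem $\mathbb G=\T^\infty$, so by \eqref{haar} the map $R$ commutes with
all $\Phi_\theta$. Let $|a|_s\le M$, and let $a'$ be obtained from $a$ by changing the sign
of $a_j$. Then $R_j(a')=-R_j(a)$, and
\[
2\omega_j^{(s-\nu)/2}|R_j(a)|\le|R(a)-R(a')|_{s-\nu}\le C|a-a'|_s=2C\omega_j^{s/2}|a_j| .
\]
Thus $|R_j(a)|\le C\omega_j^{\nu/2}|a_j|$. Both estimates now follow from \eqref{eff}, since
$-\mu\lambda_j+C\omega_j^{\nu/2}\le C'-\mu\omega_j/2$.
\end{proof}

Let $\one_l$ be the $l$-th unit vector. If $\#\supp k\le r$ and $k\ne\one_l$, then
\be\label{div}
|\lambda_l-k\cdot\Lambda|\ge c\,\omega_l\|k\|^{-\rho},\qquad
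\rho=(1+d/2)\rho_{r+1}+1+2/d .
\ee
Indeed, $|k\cdot\Lambda|\le C\|k\|^{1+2/d}$. If $\omega_l\ge C'\|k\|^{1+2/d}$ with $C'$
large, the left-hand side is at least $\omega_l/2$. Otherwise $l\le C\|k\|^{1+d/2}$, and we
apply \eqref{dio} to $\one_l-k$.

Let $\Pi^N$ be the projection on the first $N$ modes. For $a\in\Pi^Nh^0$ we expand
\[
P(\Phi_{-\theta}a)=\sum_{k\in\Z^N}e^{-ik\cdot\theta}P^k(a),\qquad P^k(a)\in h^{s-\nu}.
\]
Only vectors with $\#\supp k\le r$ occur here, where $r=q$ in case (i), and $r=N=m$ in
case (ii). The $l$-th component of $Y$ is
$\sum_ke^{it(\lambda_l-k\cdot\Lambda)}P^k_l(a)$, and $R_l(a)$ is the term with $k=\one_l$
(zero if $l>N$). So $Y-R=\partial_t\Theta$, where
\[
\Theta_l(a,t)=\sum_{k\ne\one_l}
\frac{e^{it(\lambda_l-k\cdot\Lambda)}}{i(\lambda_l-k\cdot\Lambda)}\,P^k_l(a).
\]
Put $b=\Pi^N\ta$ and
\[
\Sigma=\sup_{0\le\tau\le T}\sum_k\|k\|^\rho
\Big(|P^k(b)|_{s-\nu}+\Big|\frac d{d\tau}P^k(b)\Big|_{s-\nu}\Big).
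\]
By \eqref{div}, both $\Theta(b,t)$ and $d_a\Theta(b,t)\dot b$ are bounded by $C\Sigma$ in
$h^{s-\nu+2}$. Integration by parts gives
\begin{align*}
\epsilon^{-1}E[b](\tau)={}&\Theta(b(\tau),\tau/\epsilon)-e^{-\mu\tau A}\Theta(b(0),0)\\
&-\int_0^\tau e^{-\mu(\tau-\tau')A}\big(\mu A\Theta+d_a\Theta\,\dot b\big)
(b(\tau'),\tau'/\epsilon)\,d\tau' .
\end{align*}
Hence, by \eqref{heat},
\be\label{Eb}
\sup_{[0,T]}|E[b]|_s\le Ce^{CT}\epsilon\,\Sigma .
\ee

{\it Case (ii).} By Lemma~\ref{modes} we have $b=\ta$, and $b,\dot b$ stay in a bounded
subset of $\C^m$. Since $P$ is smooth, $P^k$ and $dP^k$ decay faster than any power of
$\|k\|$, uniformly on this set. So $\Sigma\le C$, and \eqref{rate} follows from \eqref{Eb}
and Lemma~\ref{stab}.

{\it Case (i).} Now $P(a)$ is a finite sum of bounded multilinear maps
$(h^s)^p\to h^{s-\nu}$, $0\le p\le q$, evaluated at $a$ and $\bar a$. Expand them in
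monomials. A monomial in the modes $j_1,\dots,j_p$ has a coefficient of $h^{s-\nu}$-norm at
most $C\prod\omega_{j_i}^{s/2}$. It contributes to a single $P^k$, and
$\|k\|\le q\,j_1\cdots j_p$. Using Lemma~\ref{modes} for $\dot b$, and then the
Cauchy--Schwarz inequality, we get
\be\label{Sig}
\Sigma\le C\sup_\tau\Big(1+\sum_jj^\rho\omega_j^{s/2+1}|b_j|\Big)^q
\le C\sup_\tau(1+|b|_{s+\sigma_0})^q,\qquad\sigma_0=d(\rho+1)+2,
\ee
with $C$ independent of $N$. Let $K=\omega_{N+1}^{1/2}$. By Lemma~\ref{modes},
\[
|\ta(\tau)-b(\tau)|_s\le Me^{C\tau}K^{s-\sigma}e^{-\mu K^2\tau/2}.
\]
For $\mu>0$ we have
$\int_0^\tau(\tau-\tau')^{-1/2}e^{-\mu K^2\tau'/2}d\tau'\le C/K$. So for each $\mu\ge0$ the
Lipschitz bounds for $Y$ and $R$ imply
\be\label{tail}
\sup_{[0,T]}|E[\ta]-E[b]|_s\le Ce^{CT}K^{-(\sigma-s+\nu)} .
\ee

If $\sigma\ge s+\sigma_0$, then $\Sigma\le Ce^{CT}$ by \eqref{Sig} and Lemma~\ref{modes}.
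Letting $N\to\infty$ in \eqref{Eb} and \eqref{tail} we find
$|E[\ta]|_s\le Ce^{CT}\epsilon$.

If $\sigma<s+\sigma_0$, we use $|b|_{s+\sigma_0}\le MK^{\sigma_0}$, which gives
$\Sigma\le CK^{q\sigma_0}$. Put $\kappa=(q+1)\sigma_0+1$ and choose $N$ so that
$K\asymp\epsilon^{-1/\kappa}$. Then
$\epsilon\Sigma\le CK^{-\sigma_0-1}\le CK^{-(\sigma-s+\nu)}$, and
$|E[\ta]|_s\le Ce^{CT}\epsilon^{(\sigma-s+\nu)/\kappa}$.

In both situations Lemma~\ref{stab} gives \eqref{rate}. \qed

\section{Proof of Theorem~\ref{t4}}\label{s6}

Let $g(y)=yf(y)$. Each set $\cK$ in the theorem is bounded in $h^{n+2}$ and invariant under
all $\Phi_\theta$. We take $T$ so small that the solutions of \eqref{eqa} and \eqref{eff}
with data in $\cK$ are bounded in $h^n$ on $[0,T]$, uniformly in $\epsilon$. For a real
vector $v\in\R^N$ and $k\in(2\Z)^N\setminus\{0\}$ put
\[
c_k(v)=\int_{\T^N}\int_{\T^d_L}g\Big(\sum_{j\le N}v_j\zeta_j(x)\cos\theta_j\Big)
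e^{-ik\cdot\theta}\,dx\,\frac{d\theta}{(2\pi)^N}.
\]

\begin{lemma}\label{nec}
Let $v\in\cK\cap\R^N$, $k\in(2\Z)^N$, $\Omega=|k\cdot\Lambda|\neq0$ and
$\pi\epsilon\le T\Omega$. Then
\be\label{necb}
|c_k(v)|\le C\Big(\frac\Omega\epsilon\,\fm_\epsilon(\cK)+\frac\epsilon\Omega\Big),
\ee
where $C$ does not depend on $N$, $v$, $k$ and $\epsilon$.
\end{lemma}

\begin{proof}
Here $P$ is Lipschitz on balls as a map $h^n\to h^n$, and $\cK$ is bounded in $h^{n+2}$. So
$|a^\epsilon(\tau)-v_0|_n+|\ta(\tau)-v_0|_n\le C\tau$ for $v_0\in\cK$. Let
$\langle\cdot,\cdot\rangle$ be the real scalar product in $L^2$. The derivatives of $\cM$
along \eqref{eqa} and \eqref{eff} are $\langle-\mu Aa+Y,a\rangle$ and
$\langle-\mu Aa+R,a\rangle$. Since $n\ge1$, they are Lipschitz on balls of $h^n$. Therefore
\be\label{short}
\cM(a^\epsilon(\epsilon t))-\cM(\ta(\epsilon t))
=\epsilon\int_0^t\langle Y(v_0,t')-R(v_0),v_0\rangle\,dt'+O(\epsilon^2t^2).
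\ee
Take $v_0=\Phi_{-\theta}v$. Then $\langle Y(v_0,t),v_0\rangle=\phi(\theta+t\Lambda)$, where
\[
\phi(\theta)=\int g\Big(\sum v_j\zeta_j\cos\theta_j\Big)dx
+\mu\int V\Big|\sum v_je^{-i\theta_j}\zeta_j\Big|^2dx .
\]
The second integral contains only the harmonics $\one_i-\one_j$, so the $k$-th Fourier
coefficient of $\phi$ is $c_k(v)$. The function $\langle R(v_0),v_0\rangle$ is the time
average of $\phi(\theta+t\Lambda)$, so its $k$-th coefficient vanishes. Taking the $k$-th
Fourier coefficient of \eqref{short} at $t=\pi/\Omega$ we get
$2\epsilon|c_k(v)|/\Omega\le\fm_\epsilon(\cK)+C\epsilon^2/\Omega^2$.
\end{proof}

For $\xi\ge1$ let $f_\xi(y)=(\cos\xi y-1)/y=-\xi\int_0^1\sin(t\xi y)\,dt$, so that
$\|f_\xi\|_{C^q(\R)}\le C_q\xi^{q+1}$. If $f=f_\xi$, the Jacobi--Anger expansion gives
\be\label{bes}
c_k(v)=\pm\int\prod_{j\le N}J_{|k_j|}\big(\xi v_j\zeta_j(x)\big)\,dx ,
\ee
where $J_p$ are the Bessel functions.
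\medskip

{\it Proof of (a).} For $v=\one_j$ and $k=2\cdot\one_j$ we have $c_k(v)=1/4$. It remains to
let $\epsilon\to0$ in \eqref{necb}.
\medskip

{\it Proof of (b).} Here $f=f_1$. Take $v=(y,y)\in\R^2$, where $y>0$ is such that
$y\|\zeta_j\|_\infty\le1$ for $j=1,2$, and let $\cK=\{\Phi_\theta v\}$. The ground state is
simple and has no zeros, and $J_{2p}(z)>0$ for $0<|z|\le1$. So by \eqref{bes},
$c_k:=c_k(v)\ne0$ for all $k\in(2\Z)^2\setminus\{0\}$.

Adding a constant $c$ to $V$ does not change the $c_k$, and replaces $\Omega$ by
\[
\Omega_k(c)=|k_1(\lambda_1+c)+k_2(\lambda_2+c)| .
\]
Write $|k|=|k_1|+|k_2|$, and choose $\eta_k\in(0,1/|k|)$ so that
$\delta(\epsilon)\le|c_k|^2/|k|^2$ for $\epsilon\le\eta_k$. As $\lambda_1\ne\lambda_2$, for
each $K$ the zeros of the functions $\Omega_k$ with $|k|\ge K$ are isolated for each $k$
and together are dense in $\R$. Hence the set of $c$ such that $0<\Omega_k(c)<\eta_k$ for
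infinitely many $k$ is a dense $G_\delta$.

For such $c$ and $k$ take $\epsilon=\Omega_k(c)|c_k|/|k|$. Since the $c_k$ are bounded, for
large $|k|$ we have $\epsilon\le\eta_k$ and $\pi\epsilon\le T\Omega_k(c)$. Then \eqref{necb}
gives
\[
\fm_\epsilon(\cK)\ge\frac{|c_k|^2}{2C|k|}\ge\frac{|k|}{2C}\,\delta(\epsilon).
\]
These values of $\epsilon$ tend to zero as $|k|\to\infty$, which proves (b).
\medskip

{\it Proof of (c).} It suffices to show that for a fixed integer $\sigma\ge n+2$ and a fixed
rational $\alpha\in(2/3,1)$, the set of those $f$ for which
$\fm_\epsilon(\cK)=O(\epsilon^\alpha)$ with some $T>0$ is meagre. For such an $f$ and small
$\Omega$ we apply \eqref{necb} with $\epsilon=\Omega^{2/(2-\alpha)}$. For the other $\Omega$
we use that the $c_k(v)$ are bounded. We find that
\[
\sup_{N,v,k}\frac{|c_k(v)|}{|k\cdot\Lambda|^\vartheta}<\infty,\qquad
\vartheta=\frac\alpha{2-\alpha}>\frac12 .
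\]
Each $c_k(v)$ is a continuous linear functional of $f$ in the Fr\'echet space
$C^\infty(\R,\R)$. If our set is not meagre, then by the Banach--Steinhaus theorem there is
$q$ such that
\be\label{BS}
|c_k(v)|\le C\|f\|_{C^q[-q,q]}\,|k\cdot\Lambda|^\vartheta
\ee
for all $f$, $N$, $v\in\cK\cap\R^N$ and $k\in(2\Z)^N\setminus\{0\}$. We show that this is
impossible.

Fix $N$ such that
\be\label{N}
\vartheta(N-1)>N/2+d+3(q+1).
\ee
Constants below may depend on $N$. By the pigeonhole principle, for each $K\in\N$ there is a
non-zero $k\in(2\Z)^N$ with $|k_j|=2p_j\le2K$ and $|k\cdot\Lambda|\le CK^{1-N}$. By unique
continuation the nodal sets are nowhere dense, so we can fix a point $x_0$ where none of
$\zeta_1,\dots,\zeta_N$ vanishes. Put $\beta_j=(p_j+1)/\zeta_j(x_0)^2$. Let $y_1,\dots,y_N$
be independent positive random variables with densities proportional to
$y^{2p_j+1}e^{-y^2/(4\beta_j)}$. By Weber's integral \cite[Section 13.3]{Wat},
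\[
\int_0^\infty J_{2p}(yz)\,y^{2p+1}e^{-y^2/(4b)}\,dy=(2b)^{2p+1}z^{2p}e^{-bz^2}
\qquad(b>0),
\]
we have
\[
\E\,J_{2p_j}(y_jz)=\frac{(\beta_jz^2)^{p_j}}{p_j!}\,e^{-\beta_jz^2}\ge0 .
\]
The eigenfunctions are $C^1$, so for $|x-x_0|\le c/K$ we have
$|\beta_j\zeta_j(x)^2-p_j-1|\le1/2$. For $z=\zeta_j(x)$ the last expectation is then at least
$cK^{-1/2}$, by Stirling's formula. Hence
\[
\E\int\prod_{j\le N}J_{2p_j}(y_j\zeta_j(x))\,dx\ge cK^{-d-N/2}.
\]
The variable $y_j^2/(4\beta_j)$ has the Gamma distribution with parameter $p_j+1\le K+1$, and
$\beta_j\le CK$. So $\PP\{y_j>K^2\}$ decays faster than any power of $K$. Since
$|J_{2p}|\le1$, for large $K$ there is a point $y\in[0,K^2]^N$ at which the integral is at
least $\frac c2K^{-d-N/2}$.

Take $\xi=K^3$ and $v=y/\xi$. For large $K$ this vector belongs to $\cK$. By \eqref{bes} and
\eqref{BS} with $f=f_\xi$,
\[
K^{-d-N/2}\le CK^{3(q+1)-\vartheta(N-1)} .
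\]
As $K\to\infty$ this contradicts \eqref{N}. \qed

\end{document}
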